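\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,palatino,mdframed}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\P}{\mathsf{P}}

\begin{document}

\title{\bf Verifying Linear Dynamical Systems\\ in Smoothed Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
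\maketitle

\begin{abstract}
No algorithm is known that decides whether the orbit $x,Ax,A^2x,\ldots$ of a rational vector under a rational matrix meets a given hyperplane (the Skolem Problem), or stays in a given half-space (the Positivity Problem). We show that both problems have polynomial smoothed complexity in unbounded dimension. The same holds for the general model-checking problem, in which a deterministic automaton reads the signs of arbitrary polynomials along the orbit.

Only the matrix is perturbed. For a perturbation of size $\sigma$, our algorithm runs in time polynomial in the input length, $1/\sigma$ and $1/\eps$, and it returns the exact answer for the perturbed system with probability at least $1-\eps$. Otherwise it reports failure, so it never errs. The dependence on $1/\sigma$ cannot be made polylogarithmic unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The proof shows that, after polynomially many steps, the signs are governed by one rotation of the circle. The perturbation makes this rotation well distributed at all scales down to an exponentially small one. The infinite run of the automaton is then determined by a prefix of exponential length, which we evaluate in polynomial time.
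\end{abstract}

\section{Introduction}

\subsection{General}

A linear dynamical system consists of a matrix $A\in\Q^{d\times d}$ and a starting point $x\in\Q^d$. Such systems describe linear loops, Markov chains and linear recurrence sequences, and basic questions about their orbits have resisted solution for decades.

The Skolem Problem asks whether $c^TA^nx=0$ for some $n$. Its decidability is open for $d\ge5$, and it is NP-hard \cite{BP}. The Positivity Problem asks whether $c^TA^nx\ge0$ for all $n$, and Ultimate Positivity asks the same for all large $n$. Deciding either of them for $d=6$ would resolve open problems in Diophantine approximation \cite{OW}. Kannan and Lipton \cite{KL} decided in polynomial time whether an orbit reaches a given point, and asked about subspaces and polyhedra. These questions meet the same barriers \cite{COW}. All of them are special cases of the following problem, which is surveyed in \cite{KKOW}.

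\begin{definition}\label{def:mc}
\textbf{Model Checking}

\noindent
A \emph{query} consists of a vector $x\in\Q^d$, non-zero polynomials $f_1,\ldots,f_m\in\Z[X_1,\ldots,X_d]$, and a deterministic automaton with $N$ states over the alphabet $\{-,0,+\}^m$. Given a matrix $A$ and a query, put
$$
w_n=\bigl(\sign f_1(A^nx),\ldots,\sign f_m(A^nx)\bigr).
$$
The task is to find the set of states that the automaton enters infinitely often while reading $w_0w_1w_2\cdots$.
\end{definition}

This set determines acceptance under a B\"uchi, parity, Rabin or Muller condition. The problem therefore covers every $\omega$-regular property of the orbit with semialgebraic predicates.

The known hard instances are finely tuned, with many eigenvalues of exactly the same modulus. It is natural to ask whether the difficulty survives a small amount of noise in $A$. We study this in the smoothed model of Spielman and Teng \cite{ST}. Since we want exact answers, the noise is rational.

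\begin{definition}\label{def:pert}
\textbf{$(\sigma,b)$-Perturbation}

\noindent
Let $\sigma$ be a power of $1/2$ with $2^{-b}\le\sigma\le1$. A $(\sigma,b)$-perturbation of a number $a\in[-1,1]$ is a uniformly random multiple of $2^{-b}$ in $(a-\sigma,a+\sigma]$. A matrix is perturbed by perturbing its entries independently.
\end{definition}

\subsection{Main Contribution}

We determine the smoothed complexity of model checking. Below, $L$ is the length of the query, $\eps\le1/4$, and $C$ is an absolute constant.

\begin{mdframed}
\begin{theorem}\label{thm:main}
There is a deterministic algorithm for model checking that runs in time $\poly(L,b,1/\sigma,1/\eps)$ and returns either the correct answer or ``fail''. For every $A_0\in[-1,1]^{d\times d}$, every query, and every $b\ge(L\log(1/\sigma\eps))^C$, it fails on a $(\sigma,b)$-perturbation of $A_0$ with probability at most $\eps$.
\end{theorem}
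\end{mdframed}

For the classical problems more is true. Logarithmic precision suffices, the query may be chosen after the noise is seen, and the noise may be confined to the coefficients of a recurrence.

\begin{mdframed}
\begin{theorem}\label{thm:linear}
Let $A$ be a $(\sigma,b)$-perturbation of any $A_0\in[-1,1]^{d\times d}$, where $b\ge C\log(d/\sigma\eps)$. With probability at least $1-\eps$, the matrix $A$ passes a polynomial-time test that guarantees the following. For every $x\in\Q^d$ and every Boolean combination $Y$ of rational half-spaces, one can decide in time $\poly(L,b,1/\sigma,1/\eps)$ whether $A^nx\in Y$ for some $n$, and whether $A^nx\in Y$ for infinitely many $n$.

The same holds if $A$ is the companion matrix of a recurrence $u_n=c_1u_{n-1}+\cdots+c_du_{n-d}$ in which only $c_1,\ldots,c_d$ are perturbed.
\end{theorem}
\end{mdframed}

Thus Skolem, Positivity, Ultimate Positivity, and the subspace and polyhedron problems of Kannan and Lipton are all in smoothed polynomial time. Proposition \ref{prop:hard} shows that $1/\sigma$ cannot be replaced by $\log(1/\sigma)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. We do not resolve the worst-case decidability of any of these problems.

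\subsection{Overview of the Algorithm}

The algorithm first checks that a single eigenvalue, or a single conjugate pair, controls the orbit.

\begin{definition}\label{def:dom}
\textbf{$\delta$-Dominated Matrix}

\noindent
A rational matrix is $\delta$-dominated if its characteristic polynomial is irreducible over $\Q$ and it has an eigenvalue $\lambda$, of modulus $\rho$, such that:
\begin{itemize}
\item every eigenvalue other than $\lambda,\bar\lambda$ has modulus at most $\rho-\delta$;
\item $\rho\ge\delta$ and $|\rho-1|\ge\delta$;
\item if $\lambda$ is not real, then $\lambda/\rho$ is not a root of unity.
\end{itemize}
\end{definition}

The main case is a non-real $\lambda=\rho e^{2\pi i\theta}$. The polynomials $f_j$ then cut the circle $\R/\Z$ at a finite set $Z$. By Baker's theory, after polynomially many steps the letter $w_n$ depends only on the arc that contains $n\theta$. This is enough for Theorem \ref{thm:linear}.

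An automaton can do more than wait for one arc. It can wait for a rare pattern, then for a rare pattern in the occurrences of that pattern, and so on. To bound the waiting times we use the following property, where $\|\cdot\|$ is the distance to the nearest integer.

\begin{definition}\label{def:reg}
\textbf{$(\gamma,K)$-Regular Rotation}

\noindent
The pair $(\theta,Z)$ is $(\gamma,K)$-regular if
\begin{itemize}
\item[(i)] $\|\beta-\beta'\|\ge\gamma$ for all distinct $\beta,\beta'\in Z$, and
\item[(ii)] $\|k\theta+\beta-\beta'\|\ge\gamma/k$ for all $\beta,\beta'\in Z$ and $1\le k\le K$.
\end{itemize}
\end{definition}

On a regular rotation the automaton settles within $(1/\gamma)^{O(N)}$ steps. A Euclidean recursion, combined with repeated squaring, simulates that many steps in polynomial time.

It remains to show that a perturbed matrix is dominated and that its rotation is regular. The difficulty is that $\theta$ and $Z$ depend on the same noise. We decouple them by moving along the line $A+tI$. Such a shift hardly changes the distribution of $A$. It fixes the eigenvectors, and hence the differences $\beta-\beta'$, while it moves $\theta$ and pulls the moduli of the eigenvalues apart.

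\subsection{Prior Art}

The closest results are compared below.

\begin{center}\small
\begin{tabular}{|p{3.7cm}|p{3cm}|p{1.9cm}|p{2.7cm}|p{2cm}|}
\hline
 & Problem & Dimension & Instances & Guarantee\\ \hline
Kannan, Lipton \cite{KL} & point target & any & all & polynomial\\ \hline
Mignotte et al.\ \cite{MST}, Vereshchagin \cite{Ver} & Skolem & $\le4$ & all & decidable\\ \hline
Ouaknine, Worrell \cite{OW} & Positivity & $\le5$ & all & decidable\\ \hline
Karimov et al.\ \cite{KLO} & model checking & $\le3$ & all & decidable\\ \hline
Dubickas, Sha \cite{DS,Sha} & Skolem & any fixed & density one & decidable\\ \hline
Neumann \cite{Neu} & Positivity & any & almost all real & halts\\ \hline
This paper & model checking & any & smoothed & polynomial\\ \hline
\end{tabular}
\end{center}

Dubickas and Sha show that almost all integer polynomials of a fixed degree have at most two roots of maximal modulus. For such recurrences Sha gives explicit bounds on the last zero, which are exponential in the input length. Neumann works with real inputs and shows that his procedures halt almost everywhere. Neither result gives polynomial time.

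In higher dimension, model checking is decidable for low-dimensional predicates \cite{KLO}, and for prefix-independent properties of diagonalizable systems \cite{AKKOW}. The search for a zero below a given bound is in randomized polynomial time for each fixed order, with exponential dependence on the order \cite{BOW}. The robust problems of \cite{ABGV} ask a different question, namely whether all starting points in a neighborhood give the same answer. To our knowledge, no smoothed polynomial bound was known for Skolem or Positivity, or for any of their generalizations above.

\subsubsection{Comparison to the dominant-root method}

The use of Baker's theorem for a dominant pair of roots goes back to \cite{MST,Ver}. Its combination with the theory of automata on almost periodic words \cite{MSU,Pri} is the approach of \cite{KLO}, and we follow it. Lemma \ref{lem:auto} is a version of the argument of \cite{MSU,Pri}.

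This approach does not by itself give polynomial time, for three reasons. The gap between moduli can be exponentially small. Baker's theorem bounds the waiting time for a pattern of length $k$ only by a power of $k$, which becomes doubly exponential when iterated $N$ times. Finally, even a singly exponential run is too long to simulate step by step. Sections \ref{sec:pert}, \ref{sec:reg} and \ref{sec:jump} remove these three obstacles in turn.

On the probabilistic side we use the eigenvalue spacing theorem of Banks, Garza-Vargas, Kulkarni and Srivastava \cite{BGKS}, and a sieve argument in the style of Gallagher \cite{Gal}. The technique of perturbing a matrix so that the multiples of its eigenvalues become well distributed modulo one appears, for Hermitian matrices, in work of Ben-Or and Eldar \cite{BE}. Theorem \ref{thm:reg} is an inhomogeneous estimate of this kind for the arguments of complex eigenvalues.

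\subsection{Open Questions}

\begin{enumerate}
\item Does Theorem \ref{thm:main} hold with logarithmic precision $b$? Our proof needs enough random bits to reach the finest scale that the automaton can detect.
\item What is the smoothed complexity when the property is given by a temporal formula rather than by a deterministic automaton?
\item What happens when the noise must preserve orthogonality? All eigenvalues then stay on the unit circle, and none dominates.
\end{enumerate}

\tableofcontents

\section{Preliminaries}

\subsection{Notation}

We write $e(\varphi)=e^{2\pi i\varphi}$, and $|\cdot|$ denotes the Euclidean or operator norm. The characteristic polynomial of $A$ is $\chi$, and $\gap(A)$ is the least distance between two of its $d$ roots. We assume $d\ge2$, since $d=1$ is the case of a real dominant eigenvalue and needs no separate argument. All input matrices have entries in $[-2,2]\cap2^{-b}\Z$, so their eigenvalues have modulus at most $2d$. The number of values that a perturbed entry can take is $Q=2^{b+1}\sigma$.

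A \emph{factor} of a word is a block of consecutive letters. The \emph{extreme parts} of a polynomial are its non-zero homogeneous parts of highest and of lowest degree. All implied constants are absolute. It suffices to prove failure bounds of $O(\eps)$, since $\eps$ can be rescaled.

\subsection{Definitions}

\subsubsection{Input size}

Polynomials are given as lists of monomials, with exponents in unary. The number $N$ is given in unary, and the transitions of the automaton are given by a Boolean circuit. Hence $L$ bounds $d$, $m$, $N$ and the sum of the degrees of the $f_j$.

\subsubsection{Algebraic numbers}

By \emph{height} we mean the absolute logarithmic Weil height. A non-zero number of degree at most $E$ and height at most $H$ has modulus between $\exp(-EH)$ and $\exp(EH)$. The height of a root of a polynomial is at most $\ln2$ plus the sum of the heights of the coefficients. In a field generated by a bounded number of algebraic numbers, the following take polynomial time: arithmetic, factoring, root isolation, approximation, and the determination of signs \cite{LLL,BPR}. We also use two deeper results.

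\begin{fact}[\cite{Mat}]\label{fact:baker}
\textbf{Linear forms in logarithms}

\noindent
Let $\alpha,\zeta$ be non-zero elements of a number field of degree at most $E$, with heights at most $H$, where $E,H\ge2$. If $n\ge2$ and $\alpha^n\ne\zeta$, then $|\alpha^n-\zeta|\ge n^{-(EH)^{O(1)}}$.
\end{fact}

\begin{fact}[\cite{Dob}]\label{fact:dob}
\textbf{Heights are not too small}

\noindent
A non-zero algebraic number of degree at most $E$ that is not a root of unity has height $\Omega(E^{-2})$.
\end{fact}

\section{Perturbation of the Spectrum}\label{sec:pert}

\begin{mdframed}
\begin{theorem}\label{thm:dom}
Let $Q\ge(d/\eps)^C$ and $\delta=(\sigma\eps/d)^C$. A $(\sigma,b)$-perturbation of any $A_0\in[-1,1]^{d\times d}$ is $\delta$-dominated with probability at least $1-\eps$. So is the companion matrix of a recurrence with perturbed coefficients.
\end{theorem}
\end{mdframed}

\subsection{Irreducibility and Spacing}

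\begin{lemma}\label{lem:irr}
In both models, $\chi$ is irreducible over $\Q$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
For an odd prime $p$, let $X_p$ indicate that $\chi$ is irreducible modulo $p$. Let $\pi_p$ be the probability of this event when the perturbed entries are exactly uniform in $\F_p$.

There are at least $p^d/2d$ monic irreducible polynomials of degree $d$ over $\F_p$. Each is the characteristic polynomial of exactly one conjugacy class of matrices, of size $|GL_d(\F_p)|/(p^d-1)\ge p^{d^2-d}/4$. So $\pi_p\ge1/8d$ in both models.

Take the first $k=\lceil16d/\eps\rceil$ odd primes, all of which are at most $4k^2$. Modulo the product of any two of them, the joint law of the entries is within statistical distance $\eta=16d^2k^4/Q$ of uniform. Put $X=\sum X_p$ and $\mu=\sum\pi_p\ge k/8d$. The Chinese remainder theorem gives $\mathbf E(X-\mu)^2\le\mu+2k^2\eta$. Hence
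$$
\P(X=0)\le\frac{8d}{k}+128d^2\eta\le\eps .
$$
If $X>0$, then $\chi$ is irreducible over $\Q$.
\end{proof}

We use the minimum gap theorem of \cite{BGKS} in the following special case.

\begin{fact}[\cite{BGKS}]\label{fact:bgks}
\textbf{Spacing under continuous noise}

\noindent
Let $d\ge16$, $\sigma\le1$ and $A_0\in[-1,1]^{d\times d}$, and let $M$ have independent entries uniform in $[-1,1]$. Then $\P(\gap(A_0+\sigma M)\le s)=O(d^7\sigma^{-5/2}s^{1/3})$.
\end{fact}

\begin{lemma}\label{lem:gap}
There is $s=(\sigma\eps/d)^{O(1)}\le1$ such that a perturbed matrix $A$ has $\gap(A)\ge s$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
For $d<16$, apply Claim \ref{cl:small} to the discriminant of $\chi$, which has bounded degree in the entries.

For $d\ge16$, note that $\gap(A)\le s$ exactly when there are $z,z'\in\C$ such that $|z-z'|\le s$ and both $\chi(z)$ and the divided difference $\chi[z,z']$ vanish. When all entries but one are fixed, this is a condition of degree $O(d)$ in five real variables. So Claim \ref{cl:grid} transfers Fact \ref{fact:bgks} to discrete noise.
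\end{proof}

\subsection{A Random Shift}

Put $T=\lfloor\eps Q/d\rfloor$ and $\tau=2^{-b}T$, so that $\eps\sigma/d\le\tau\le1$. Let $t$ be uniform in $2^{-b}\{1,\ldots,T\}$ and independent of the perturbed matrix $A$. Adding $t$ changes the law of each diagonal entry by at most $T/Q$, whatever the value of $t$. Therefore
\begin{equation}\label{eq:tv}
\text{the laws of $A$ and $A+tI$ are within statistical distance $\eps$.}
\end{equation}
Also, for every interval $J$ of length $\ell$,
\begin{equation}\label{eq:int}
\P(t\in J)\le\ell/\tau+1/T .
\end{equation}

\begin{lemma}\label{lem:angle}
\textbf{A shift randomizes the argument}

\noindent
Let $|\lambda|\le2d$ and $|\mathrm{Im}\,\lambda|\ge s/2$, and put $\theta_t=\arg(\lambda+t)/2\pi$. For all integers $k\ge1$, all $\beta\in\R$ and all $\eta\ge0$,
$$
\P\bigl(\|k\theta_t+\beta\|\le\eta\bigr)\le O\!\left(\frac{d^2\eta}{s\tau}\right)+\frac{2k}{T}.
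$$
\end{lemma}

\begin{proof}
We may assume $\eta<1/2$. On $[0,\tau]$ the function $\theta_t$ is monotone and varies by less than $1/2$. Its derivative has modulus
$$
\frac{|\mathrm{Im}\,\lambda|}{2\pi|\lambda+t|^2}\ge\frac{s}{36\pi d^2}.
$$
So the event confines $t$ to at most $2k$ intervals, each of length $O(d^2\eta/ks)$. Now apply \eqref{eq:int}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}

\begin{proof}
\textbf{General matrices.}
By Lemma \ref{lem:irr} we need only check the three items of Definition \ref{def:dom}. By \eqref{eq:tv} and Lemma \ref{lem:gap} we may check them for $A+tI$, where $A$ is fixed and $\gap(A)\ge s$.

Let $\lambda\ne\mu$ be eigenvalues of $A$ in the closed upper half-plane. Put $\alpha=\mathrm{Re}(\lambda-\mu)$ and $\kappa=s^2/48d$. The function
$$
h(t)=|\lambda+t|^2-|\mu+t|^2=\alpha\,\bigl(\mathrm{Re}(\lambda+\mu)+2t\bigr)+(\mathrm{Im}\,\lambda)^2-(\mathrm{Im}\,\mu)^2
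$$
is affine with slope $2\alpha$. If $|\alpha|<\kappa$, the imaginary parts differ by at least $s/2$, and so $|h(t)|\ge s^2/4-6d\kappa=s^2/8$. In either case, for $\eta<s^2/8$,
$$
\P(|h(t)|\le\eta)\le\frac{\eta}{\kappa\tau}+\frac1T .
$$
For $a\in\{0,1\}$, the function $|\lambda+t|^2-a$ is a monic quadratic in $t$. It therefore has modulus at most $\eta$ with probability at most $4\sqrt\eta/\tau+2/T$.

Take a union bound with a small enough $\eta=(\sigma\eps/d)^{O(1)}$. With probability $1-O(\eps)$, the moduli of non-conjugate eigenvalues of $A+tI$ differ from each other, and from $0$ and $1$, by at least $\eta/6d$. This gives the first two items.

For a non-real eigenvalue $\nu$ of a rational matrix, $(\nu/|\nu|)^2=\nu/\bar\nu$, so $\nu/|\nu|$ has degree at most $2d^2$. If it is a root of unity, its order is therefore at most $8d^4$. A non-real eigenvalue of $A$ has imaginary part at least $s/2$ in modulus. Lemma \ref{lem:angle} with $\beta=\eta=0$ now shows that the third item fails with probability $O(d^9/T)$.

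\medskip\noindent\textbf{Companion matrices.}
Here $\chi(z)=z^d-\sum c_iz^{d-i}$. Put $\kappa=\eps\sigma$ and $r_0=\kappa^{1/d}(1-1/2d)$, so that $r_0^{-d}\le2/\kappa$. With probability $1-O(\eps)$, the polynomial $\chi$ is irreducible and $|c_d|\ge\kappa$. The spectral radius then satisfies $\kappa^{1/d}\le\rho\le3$, and $\rho-\delta\ge r_0$.

Call $z\pm r$ and $z^2-2r\cos\varphi\cdot z+r^2$ \emph{blocks} of radius $r$. If $A$ is not $\delta$-dominated, then $\chi$ has a divisor $g$ of one of the following kinds, with radii in $[r_0,3]$:
\begin{itemize}
\item a product of two blocks whose radii differ by at most $\delta$;
\item a block with $|r-1|\le\delta$;
\item a quadratic block in which $\varphi/2\pi$ is a fraction with denominator at most $8d^4$.
\end{itemize}
If $g$ has degree $j\le4$, it has $j$ real parameters (radii and angles). They range over a set of volume $O(\delta)$.

Fix $c_{j+1},\ldots,c_d$. Divisibility by $g$ says that $c_1+c_2y+\cdots+c_jy^{j-1}$ is the Hermite interpolant of $1/y-\sum_{i>j}c_iy^{i-1}$ at the reciprocals of the roots of $g$. The divided differences of $1/y$ are, up to sign, products of roots of $g$. Those of $y^{i-1}$ are sums of at most $d^3$ monomials of degree less than $d$ in numbers of modulus at most $1/r_0$.

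By Newton's formula, $(c_1,\ldots,c_j)$ is thus a $(d/\kappa)^{O(1)}$-Lipschitz function of the parameters. Under continuous uniform noise, such a divisor therefore exists with probability at most $\delta(d/\kappa)^{O(1)}\le\eps$. Finally, divisibility by $g$ is expressed by $j$ equations of degree $O(d)$ in the radii, the cosines and the $c_i$. So Claim \ref{cl:grid} transfers the bound to discrete noise, for each of the $d^{O(1)}$ cases.
\end{proof}

\subsection{Supporting Claims}

\begin{claim}\label{cl:grid}
Consider an event that depends on at most $d^2$ entries. Suppose that, when all entries but one are fixed, it is the projection of a set defined by $O(1)$ polynomial conditions of degree $O(d)$ in $O(1)$ real variables. Then its probabilities under a $(\sigma,b)$-perturbation and under continuous uniform noise in $[-\sigma,\sigma]$ differ by at most $d^{O(1)}/Q$.
\end{claim}

\begin{proof}
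By the Milnor--Thom bound \cite{BPR}, the event meets each axis-parallel line in $d^{O(1)}$ intervals. The two laws of one entry differ by at most $1/Q$ on any interval. Replace the entries one at a time.
\end{proof}

\begin{claim}\label{cl:small}
Let $\Phi$ be a non-zero integer polynomial of degree at most $F$ in the entries of a perturbed matrix $A$, and let $Q\ge2F/\eps$. Then $|\Phi(A)|\ge(\eps\sigma/2F)^F$ with probability at least $1-\eps$.
\end{claim}

\begin{proof}
Let $\Phi$ have degree $j$ in the first entry $y$, with leading coefficient $\Phi_1$. Then $\Phi_1$ is a non-zero integer polynomial of degree at most $F-j$ in the other entries. Where it does not vanish, $\Phi=\Phi_1\prod_{i\le j}(y-r_i)$, and the $r_i$ depend only on the other entries. Each factor $y-r_i$ has modulus below $\eps\sigma/2F$ with probability at most $\eps/2F+1/Q\le\eps/F$.

Repeat the argument with $\Phi_1$. The process produces at most $F$ linear factors and ends with a non-zero integer.
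\end{proof}

\section{Automata on Rotation Sequences}

Let $Z\subset\R/\Z$ be finite and non-empty, and label each arc of its complement by a letter. Suppose that $n\theta\notin Z$ for $n\ge n_0$. The \emph{coding} of $(\theta,Z)$ is the word formed by the labels of the arcs that contain $n\theta$, for $n\ge n_0$. In this section $\gamma$ is a power of $1/2$, and
\begin{equation}\label{eq:W}
\Lambda=8/\gamma^2,\qquad W=\Lambda^{2N}.
\end{equation}

\subsection{Recurrence of Patterns}

\begin{lemma}\label{lem:rec}
Let $(\theta,Z)$ be $(\gamma,W)$-regular, and let $k\le W/\Lambda$. Every factor of length $k$ of the coding occurs in every factor of length $(\Lambda-1)k$.
\end{lemma}

\begin{proof}
Remove from the circle the points $\beta-i\theta$ with $\beta\in Z$ and $0\le i<k$. The factor of length $k$ that starts at $n$ depends only on which remaining arc contains $n\theta$. By regularity, each of these arcs has length at least $\gamma/k$.

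Put $H=4k/\gamma^2\le W$. Dirichlet's theorem gives a reduced fraction $p/r$ with $r\le H$ and $|r\theta-p|\le1/H$. Condition (ii) with $\beta=\beta'$ forces $r\ge\gamma H$. Any $r$ consecutive multiples of $\theta$ lie within $1/H$ of $r$ equally spaced points. So they meet every arc longer than
$$
\frac1r+\frac2H\le\frac{3}{\gamma H}<\frac{\gamma}{k}.
$$
Hence each factor of length $k$ occurs in every window of length $H+k\le(\Lambda-1)k$.
\end{proof}

\subsection{When the Automaton Settles}

\begin{lemma}\label{lem:auto}
Let an infinite word satisfy the conclusion of Lemma \ref{lem:rec} for all $k\le W/\Lambda$. Run a deterministic automaton with $N$ states on it, from any state. A state is entered infinitely often if and only if it is entered while reading letters $W+1,\ldots,2W$.
\end{lemma}

\begin{proof}
Fix a state $q$. For a factor $u$, let $I(u)$ be the set of states in which some run on $u$ ends. Let $S(u)\subseteq I(u)$ be the set of end states of those runs on $u$ that never enter $q$. The automaton is deterministic, so neither $|I(u)|$ nor $|S(u)|$ increases when $u$ is extended on either side.

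Let $\pi_i$ be the minimum of $|I(u)|+|S(u)|$ over the factors of length $\Lambda^i$. This sequence is non-increasing and takes values in $\{1,\ldots,2N\}$. So $\pi_{i+1}=\pi_i$ for some $i<2N$. Let $u$ be a factor of length $k=\Lambda^i$ that attains $\pi_i$, and put $I=I(u)$ and $S=S(u)$.

Mark every position at which an occurrence of $u$ ends. The first mark comes within $(\Lambda-1)k\le W$ letters. Let $r$ be the word between two consecutive marks. Then $ur$ is a factor of length at most $\Lambda k$, so the choice of $i$ and $u$ gives $|I(ur)|=|I|$ and $|S(ur)|=|S|$. Since $ur$ ends with $u$, we also have $I(ur)\subseteq I$ and $S(ur)\subseteq S$. Thus
$$
I(ur)=I,\qquad S(ur)=S .
$$
The first equality says that reading $r$ permutes $I$. The second says that reading $r$ permutes $S$, and never enters $q$ when started in $S$.

At every mark the actual run is in $I$. Hence it is either in $S$ at all marks, or in $I\setminus S$ at all marks. In the first case it never enters $q$ after the first mark. In the second case it enters $q$ during every occurrence of $u$, by the definition of $S$. There are infinitely many occurrences, and one of them lies among letters $W+1,\ldots,2W$.
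\end{proof}

\subsection{Jumping Ahead}\label{sec:jump}

The next lemma is an algorithmic form of the classical renormalization of a rotation by Euclid's algorithm.

\begin{lemma}\label{lem:euclid}
Let $h$ map $\{0,\ldots,q-1\}$ to a monoid, and suppose that $h$ is constant on each of $J$ given intervals that partition its domain. For integers $0\le p,z<q$ and $\ell\ge1$, the ordered product
$$
\prod_{n=0}^{\ell-1}h\bigl((z+np)\bmod q\bigr)
$$
can be computed with $\poly(J,\log q,\log\ell)$ multiplications and bit operations.
\end{lemma}

\begin{proof}
If $p=0$, the product is a power, and we use repeated squaring. The substitution $y\mapsto q-1-y$ replaces $p$ by $q-p$, so we may assume $0<p\le q/2$.

Split the sequence $(z+np)\bmod q$ into \emph{laps}, starting a new lap whenever it wraps around. A lap crosses the intervals in order, so its product is a product of at most $J$ powers. Compute the first and the last lap in this way.

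Each of the other laps starts at some $y\in\{0,\ldots,p-1\}$, and the next one starts at $(y-q)\bmod p$. Let $h'(y)$ be the product along the full lap from $y$. If the intervals are $[a_{j-1},a_j)$, with $a_0=0$ and $a_J=q$, then the $j$-th exponent in $h'(y)$ is
$$
\lceil(a_j-y)/p\rceil-\lceil(a_{j-1}-y)/p\rceil .
$$
So $h'$ changes only at the points $a_j\bmod p$. It is constant on each of at most $J+1$ intervals, and we can compute all its values.

The number of wrap-arounds is $\lfloor(z+(\ell-1)p)/q\rfloor$, which gives the number of middle laps. Their product is an instance of the same problem, with function $h'$ and modulus $p\le q/2$. The recursion has depth $O(\log q)$, and it never has more than $J+O(\log q)$ intervals.
\end{proof}

\section{A Coding Algorithm}

The following routine turns the orbit of a vector $x\ne0$ into a short prefix followed by a periodic word or a coding.

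\begin{mdframed}
\begin{algorithm}\textbf{${\rm Code}(A,x,f,\delta)$}
\begin{enumerate}
\item \textbf{Test:} Fail unless $A$ is $\delta$-dominated. Let $\lambda=\rho\,e(\theta)$ be a dominant eigenvalue.
\item \textbf{Project:} Compute $v=\adj(\lambda I-A)x/\chi'(\lambda)$, the component of $x$ in the eigenspace of $\lambda$.
\item\label{it:lead} \textbf{Select leading parts:} Let $g_j$ be the homogeneous part of $f_j$ of highest degree if $\rho>1$, and of lowest degree if $\rho<1$. Fail if some $g_j(v)=0$.
\item \textbf{Cut the circle:} If $\lambda\notin\R$, put $h_j(\varphi)=g_j\bigl(e(\varphi)v+e(-\varphi)\bar v\bigr)$. Let $Z$ be the set of all zeros of $h_1,\ldots,h_m$ in $\R/\Z$. Label each arc of its complement by the signs of $h_1,\ldots,h_m$ on it.
\item \textbf{Compute the prefix:} Compute $w_0,\ldots,w_{n_0+1}$ exactly, where $n_0=\lceil(5dP/\delta)^2\rceil$ and $P$ is given by Theorem \ref{thm:code}.
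\end{enumerate}
\end{algorithm}
\end{mdframed}

\begin{mdframed}
\begin{theorem}\label{thm:code}
There is $P=\poly(L,b)$ such that, if ${\rm Code}$ does not fail, the following hold for all $n\ge n_0$.
\begin{itemize}
\item If $\lambda$ is real, then $w_{n+2}=w_n$.
\item If $\lambda$ is not real, then $\|n\theta-\beta\|\ge n^{-P}$ for all $\beta\in Z$, and $w_n$ is the label of the arc that contains $n\theta$.
\end{itemize}
The vector $v$ is non-zero, and step \ref{it:lead} never fails when all $f_j$ have degree at most one. The running time is $\poly(L,b,1/\delta)$.
\end{theorem}
\end{mdframed}

\begin{proof}
We enlarge $P$ a bounded number of times in the course of the proof.

\medskip\noindent\textbf{Non-vanishing.}
Since $\chi$ is irreducible, the components of $x$ in the $d$ eigenspaces are the Galois conjugates of $v$. Their sum is $x\ne0$, so all of them are non-zero and they span $\C^d$. A rational linear form that vanishes at $v$ vanishes at all its conjugates, and is therefore zero. This proves the statement about degree at most one.

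\medskip\noindent\textbf{The main term.}
The coordinates of these components have degree at most $d$ and polynomial height, so they have modulus at most $2^P$. Put $z_n=e(n\theta)v+e(-n\theta)\bar v$ if $\lambda\notin\R$, and $z_n=e(n\theta)v$ if $\lambda\in\R$. Since $\rho\le2d$,
$$
|\rho^{-n}A^nx-z_n|\le2^P(1-\delta/2d)^n .
$$
Fix $j$ and let $r=\deg g_j$. Relative to $\rho^{rn}$, each of the other homogeneous parts of $f_j$ carries a factor of at most $\min(\rho,1/\rho)^n\le(1-\delta/2)^n$. Hence
\begin{equation}\label{eq:err}
\bigl|\rho^{-rn}f_j(A^nx)-g_j(z_n)\bigr|\le2^P(1-\delta/2d)^n .
\end{equation}

\medskip\noindent\textbf{A lower bound on the main term.}
The number $g_j(v)$ is non-zero and has polynomial height, so $|g_j(v)|\ge2^{-P}$. If $\lambda$ is real, then $g_j(z_n)=(\sign\lambda)^{rn}g_j(v)$.

If $\lambda$ is not real, put $\omega=e(\theta)$. The expression $z^rg_j(zv+z^{-1}\bar v)$ is a polynomial in $z$ of degree $2r$. Its leading coefficient is $g_j(v)$ and its constant term is $g_j(\bar v)$. Its coefficients lie in $\Q(\lambda,\bar\lambda)$ and have polynomial height. So its roots $\zeta_1,\ldots,\zeta_{2r}$ are non-zero and have polynomial degree and height, and
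$$
|g_j(z_n)|=|g_j(v)|\prod_{i}|\omega^n-\zeta_i| .
$$
If $\omega^n=\zeta_i$, then the height of $\zeta_i$ is $n$ times that of $\omega$, and Fact \ref{fact:dob} gives $n\le P$. For larger $n$, Fact \ref{fact:baker} applies to every factor. The points $e(\beta)$ with $h_j(\beta)=0$ are among the $\zeta_i$. Thus, after enlarging $P$, we have $\|n\theta-\beta\|\ge n^{-P}$ for all $\beta\in Z$ and $n>P$.

In both cases we obtain $|g_j(z_n)|\ge n^{-P}$ for $n>P$. For $n\ge n_0$ we have $n\delta/2d>P\ln(2n)$, so this exceeds the error in \eqref{eq:err}. Therefore $f_j(A^nx)$ has the sign of $g_j(z_n)$, which proves both items.

\medskip\noindent\textbf{Run time.}
Every test involves a bounded number of algebraic numbers of polynomial degree and height. Roots of unity are excluded by trying all orders up to $8d^4$. A point $\beta\in Z$ is stored as the algebraic number $e(\beta)$. The label of an arc is found by evaluating at a rational point of the unit circle inside it. The prefix consists of $n_0+2$ evaluations on rationals of length $\poly(L,b,n_0)$.
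\end{proof}

\section{Regular Rotations from Perturbed Matrices}\label{sec:reg}

Fix a query. Let $G\in\Z[X_1,\ldots,X_d]$ be the primitive square-free part of the product of $X_1X_2$ and all the extreme parts of $f_1,\ldots,f_m$. It is homogeneous, of some degree $E$ with $2\le E\le2L+2$. Its Mahler measure is at most that of the product, so the moduli of its coefficients sum to at most $2^{dE+O(L)}$. The polynomial $G$ is used only in the analysis.

For $v\in\C^d$ put
$$
Z_G(v)=\bigl\{\beta\in\R/\Z:\ G\bigl(e(\beta)v+e(-\beta)\bar v\bigr)=0\bigr\}.
$$
For the vector $v$ computed by ${\rm Code}$, this set contains $Z$. Multiplying $v$ by a non-zero complex number translates $Z_G(v)$, so the differences $\beta-\beta'$ depend only on the line through $v$.

\begin{mdframed}
\begin{theorem}\label{thm:reg}
There is $\gamma_0=2^{-\poly(L,\log(1/\sigma\eps))}$ with the following property. Suppose that $\gamma(1+\ln K)\le\gamma_0$ and $Q\ge K^2(L/\eps)^C$. Then, with probability at least $1-\eps$, every eigenpair $(\lambda,v)$ of the perturbed matrix satisfies $G(v)\ne0$, and for non-real $\lambda$ the pair $\bigl(\arg\lambda/2\pi,\,Z_G(v)\bigr)$ is $(\gamma,K)$-regular.
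\end{theorem}
\end{mdframed}

It is essential that $\gamma_0$ does not depend on $b$. Height bounds alone separate the points of $Z_G(v)$ only by $2^{-\poly(L,b)}$, and this is finer than any scale that the noise controls.

\subsection{Separation of the Cut Points}

\begin{lemma}\label{lem:cuts}
Let $Q\ge(L/\eps)^C$. With probability at least $1-\eps$, every eigenpair $(\lambda,v)$ has $G(v)\ne0$, and for non-real $\lambda$ the set $Z_G(v)$ has at most $2E$ points, any two of which are at distance at least $2^{-\poly(L,\log(1/\sigma\eps))}$.
\end{lemma}

\begin{proof}
For $u,u'\in\C^d$, regard $G(yu+u')$ as a polynomial in $y$ of formal degree $E$, with leading coefficient $G(u)$. Put
$$
\Delta(u,u')=G(u)\cdot\mathrm{Disc}_y\,G(yu+u').
$$
This is an integer polynomial of degree at most $2E^2$, and it is homogeneous in each of $u$ and $u'$. It is not the zero polynomial. Indeed, fix a rational $u$ with $G(u)\ne0$ and take it as the first basis vector. By Gauss's lemma, $G$ is square-free in the first coordinate over the field generated by the others, so its discriminant in that coordinate is non-zero.

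Let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $A$, and let $u_i$ be the first column of $\adj(\lambda_iI-A)$. Define
$$
\Phi(A)=\prod_{i\ne j}\Delta(u_i,u_j).
$$
This expression is symmetric in the eigenvalues. So it is an integer polynomial in the entries of $A$, of degree at most $2d^3E^2$.

To see that $\Phi$ is non-zero, choose a generic basis of $\C^d$. Then $\Delta$ is non-zero on every pair of distinct basis vectors, and the first standard unit vector has no zero coordinate in this basis. Let $A$ have these eigenvectors and distinct eigenvalues. Each $u_i$ is then a non-zero multiple of the $i$-th basis vector, so $\Phi(A)\ne0$.

In the rest of the proof, $\poly$ stands for $\poly(L,\log(1/\sigma\eps))$. By Claim \ref{cl:small}, $|\Phi(A)|\ge2^{-\poly}$ with probability at least $1-\eps$. Suppose that this holds. Since $\Delta(u,u)=0$, the eigenvalues are distinct, and every eigenvector is a multiple of some $u_i$. Each factor $G(u_i)$ and each discriminant in $\Phi(A)$ has modulus at most $2^{\poly}$. Hence each has modulus at least $2^{-\poly}$.

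If $\lambda_i$ is not real, then $\bar u_i$ is one of the other $u_j$. So the polynomial $p(y)=G(yu_i+\bar u_i)$ has coefficients at most $2^{\poly}$ in modulus, while its leading coefficient and its discriminant are at least $2^{-\poly}$. Its roots are therefore at most $2^{\poly}$ in modulus. The product formula for the discriminant then shows that they are at least $2^{-\poly}$ apart.

Finally, $\beta\in Z_G(u_i)$ if and only if $p(e(2\beta))=0$. So there are at most $2E$ such points. Two of them either differ by exactly $1/2$ or come from different roots of $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}

\begin{proof}
Lemma \ref{lem:cuts} gives $G(v)\ne0$ and condition (i). By \eqref{eq:tv}, it suffices to prove condition (ii) for $A+tI$, where $A$ is fixed and satisfies the conclusions of Lemmas \ref{lem:gap} and \ref{lem:cuts}.

The matrix $A+tI$ has the same eigenvectors as $A$. So for each non-real eigenvalue, the at most $4E^2$ differences $\beta-\beta'$ do not depend on $t$. Apply Lemma \ref{lem:angle} with $\eta=\gamma/k$ to each eigenvalue, each difference and each $k\le K$. Condition (ii) fails with probability at most
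$$
4dE^2\sum_{k=1}^K\left(O\!\left(\frac{d^2\gamma}{ks\tau}\right)+\frac{2k}{T}\right)
=O\!\left(\frac{d^3E^2\,\gamma(1+\ln K)}{s\tau}+\frac{dE^2K^2}{T}\right).
$$
Both terms are $O(\eps)$, by the assumptions on $\gamma$ and $Q$.
\end{proof}

\section{The Algorithm for Model Checking}

We now put the pieces together. If $x=0$, the word $w$ is constant and the problem is immediate, so we assume $x\ne0$.

\begin{mdframed}
\begin{algorithm}\label{alg:main}
Input: a matrix $A$, a query, and parameters $\sigma,\eps$.
\begin{enumerate}
\item \textbf{Set parameters:} Take $\delta$ from Theorem \ref{thm:dom} and $\gamma_0$ from Theorem \ref{thm:reg}, both for error $\eps/2$. Let $\gamma$ be the largest power of $1/2$ below $(\gamma_0/80N)^2$, and define $W$ by \eqref{eq:W}.
\item \textbf{Code the orbit:} Run ${\rm Code}(A,x,f,\delta)$, and run the automaton on $w_0\cdots w_{n_0-1}$.
\item \textbf{Periodic case:} If $\lambda$ is real or $Z$ is empty, the rest of the word has period two. Continue until a pair (state, parity of $n$) repeats, and return the states on this cycle.
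\item\label{it:cert} \textbf{Certify:} Apply the test of Claim \ref{cl:test} to $(\theta,Z)$, and fail if it rejects.
\item\label{it:jump} \textbf{Jump:} Advance the automaton by $W$ letters. Return the set of states that it enters during the next $W$ letters.
\end{enumerate}
\end{algorithm}
\end{mdframed}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Correctness.}
By Theorem \ref{thm:code}, the word $w_{n_0}w_{n_0+1}\cdots$ has period two in the periodic case, and is the coding of $(\theta,Z)$ otherwise. If step \ref{it:cert} accepts, then $(\theta,Z)$ is $(\gamma,W)$-regular. Lemmas \ref{lem:rec} and \ref{lem:auto} then show that step \ref{it:jump} returns the right set. This argument does not use the distribution of $A$.

\medskip\noindent\textbf{Probability of failure.}
Since $\ln(1/\gamma)\le\gamma^{-1/2}$, we have
$$
8\gamma(1+\ln W)\le80N\sqrt\gamma\le\gamma_0 .
$$
Moreover $\log W=\poly(L,\log(1/\sigma\eps))$. So the assumption on $b$ makes $Q$ large enough for Theorem \ref{thm:dom}, and for Theorem \ref{thm:reg} with parameters $(8\gamma,W)$.

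With probability at least $1-\eps$, the conclusions of both theorems hold. Then $A$ is $\delta$-dominated, and $G(v)\ne0$ implies that every $g_j(v)\ne0$. So ${\rm Code}$ does not fail. If $\lambda$ is not real, then $Z\subseteq Z_G(v)$, so $(\theta,Z)$ is $(8\gamma,W)$-regular and step \ref{it:cert} accepts.

\medskip\noindent\textbf{Run time.}
Only step \ref{it:jump} remains to be implemented. Put $n_1=n_0+2W$ and $q=10\,n_1^{P+1}/\gamma$, taking $P$ to be an integer. Replace $\theta$ and the points of $Z$ by multiples of $1/q$, with error at most $1/q$. This keeps the points of $Z$ distinct and in the same cyclic order. For $n_0\le n<n_1$, it moves $n\theta-\beta$ by at most $(n+1)/q<n^{-P}$. By Theorem \ref{thm:code}, none of the letters $w_n$ in this range changes.

Represent a word by the table that lists, for each starting state, the end state and the set of states entered. These tables form a monoid, in which multiplication takes time $\poly(N)$. Lemma \ref{lem:euclid} computes the tables of the two blocks of $W$ letters in time $\poly(L,\log q)$. This is $\poly(L,b,\log(1/\sigma\eps))$.
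\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The test checks whether $A$ is $\delta$-dominated. By Theorem \ref{thm:dom} it is passed with probability at least $1-\eps$, in both models.

Suppose that it is passed, and let the $f_j$ be the affine functions that define $Y$. By Theorem \ref{thm:code}, ${\rm Code}$ does not fail for any $x\ne0$ and any $Y$. The letters before $n_0$ are known explicitly. If $\lambda$ is real, the later letters alternate between $w_{n_0}$ and $w_{n_0+1}$. Otherwise $\theta$ is irrational, so the later letters are exactly the labels of the arcs, and each occurs infinitely often. Membership of $A^nx$ in $Y$ depends only on $w_n$, so this answers both questions.
\end{proof}

\subsection{Supporting Claims}

\begin{claim}\label{cl:test}
There is a test, running in time $\poly(L,b,\log W)$, that accepts whenever $(\theta,Z)$ is $(8\gamma,W)$-regular, and accepts only if it is $(\gamma,W)$-regular.
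\end{claim}

\begin{proof}
Approximate $\theta$ and the points of $Z$ by rationals, so that each number $k\theta+\beta-\beta'$ with $0\le k\le W$ changes by less than $\gamma/W$. Reject if two distinct points of $Z$ have approximations within $2\gamma$ of each other.

For each pair $\beta,\beta'$ and each $j\ge0$ with $2^j\le W$, reject also if the approximations satisfy
$$
|k\theta+\beta-\beta'-l|\le2\gamma\,2^{-j}
$$
for some integers $l$ and $k\le W$ with $2^j\le k<2^{j+1}$. This is an integer program in two variables, so it can be solved in polynomial time \cite{Len}.

If $(\theta,Z)$ is $(8\gamma,W)$-regular, the true value of the left side exceeds $4\gamma2^{-j}$, and the test accepts. If the test accepts, the true value exceeds $\gamma2^{-j}\ge\gamma/k$. Condition (i) is handled in the same way.
\end{proof}

\section{Exponentially Small Noise}

We close by showing that the amount of noise matters. The encoding by residues is the standard one behind the hardness result of \cite{BP}.

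\begin{proposition}\label{prop:hard}
If Theorem \ref{thm:main} holds with running time $\poly(L,b,\log(1/\sigma),1/\eps)$, even just for reaching a half-space, then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proposition}

\begin{proof}
Take a 3-CNF formula with $r$ variables and $k$ clauses, and let $p_1,\ldots,p_r$ be the first $r$ primes. An integer $n$ encodes the assignment in which variable $i$ is true when $p_i$ divides $n$. Every assignment is encoded by some $n<M=\prod p_i$.

The truth of a clause depends only on $n$ modulo a product of at most three primes. Let $\Pi$ be the direct sum, over the clauses, of the cyclic shifts of these lengths. Its dimension $d$ is polynomial. There are vectors $c,x\in\{0,1\}^d$ such that $c^T\Pi^nx$ counts the clauses satisfied by $n$.

Put $\eta=1/(8kM)$ and $A_0=(1-\eta)\Pi$. If the formula is satisfiable, then $c^TA_0^nx\ge k-1/8$ for some $n$. Otherwise $c^TA_0^nx\le k-1$ for all $n$.

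Let $\sigma$ be the largest power of $1/2$ below $\eta/16d^2$, so that $\log(1/\sigma)$ is polynomial. Every perturbation $A$ has $|A-A_0|\le d\sigma\le\eta/2$. Hence, for all $n$,
$$
|c^T(A^n-A_0^n)x|\le d\cdot n\,d\sigma\,(1-\eta/2)^{n-1}\le\frac{2d^2\sigma}{\eta}\le\frac18 .
$$
So the orbit of $x$ under $A$ reaches the half-space $\{y: c^Ty\ge k-1/2\}$ if and only if the formula is satisfiable. Sampling $A$ and running the assumed algorithm with $\eps=1/4$ decides satisfiability with probability at least $3/4$.
\end{proof}

\end{document}
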